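\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{\Large The Height Threshold for Subtree Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Subtree Isomorphism} is the problem of deciding whether one rooted, unordered tree occurs inside another. For trees with $n$ nodes and constant degree $d$, Abboud, Backurs, Hansen, Vassilevska Williams and Zamir (SODA 2016) proved a conditional quadratic lower bound at height about $2\log_d n$, and gave truly subquadratic algorithms for heights somewhat above $\log_d n$.

We close this gap for every $d\ge2$. The threshold is at height $2\log_\lambda n$, where $\lambda=\lfloor (d+1)^2/4\rfloor$.
\begin{itemize}
\item At this height, a truly subquadratic algorithm would refute the Orthogonal Vectors conjecture and would speed up Formula-SAT exponentially. This lowers the hard height for every $d\ge3$.
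\item At height $(2-\eps)\log_\lambda n$, for any $\eps>0$, there is a truly subquadratic Las Vegas algorithm. For binary trees, this extends the tractable range from $1.3267\log_2 n$ to $(2-\eps)\log_2 n$.
\item With unbounded degrees, the problem is already as hard as Orthogonal Vectors at height $3$, while height $2$ takes linear time.
\end{itemize}
Both sides of the threshold come from one quantity: $\lambda$ is the largest number of entries in an all-zero block that minimally obstructs a perfect matching in a $d\times d$ matrix.
\end{abstract}

\section{Introduction}

Searching for one tree inside another is a basic task on hierarchical data, and one of the oldest tractable cases of Subgraph Isomorphism. In this paper trees are rooted and unordered. We write $H\subseteq G$ if there is an injective map from the nodes of $H$ to the nodes of $G$ that sends the root to the root and preserves the parent relation. \emph{Subtree Isomorphism} asks whether $H\subseteq G$. The \emph{degree} of a tree is the largest number of children of a node, and its \emph{height} is the number of edges on a longest path from the root. An algorithm is \emph{truly subquadratic} if it takes $O(n^{2-\eps})$ time, for some $\eps>0$, on trees with at most $n$ nodes. We determine how tall the trees can be before such algorithms become unlikely.

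\paragraph{Previous results.}
The recursive algorithm of Edmonds and Matula (see \cite{Matula}) takes $O(n^2)$ time on trees of constant degree, and a logarithmic factor can be saved \cite{Lingas,ST}. Abboud, Backurs, Hansen, Vassilevska Williams and Zamir \cite{ABHVZ} explained the lack of further progress by a reduction from Orthogonal Vectors (OV). Their main theorem rules out truly subquadratic algorithms for degree $d$ and height $2\log_d n+O(\log\log n)$ under the Strong Exponential Time Hypothesis (SETH). With unbounded degrees, their hard instances have height $O(\log\log n)$. They also gave Las Vegas algorithms for height $h$ with expected times $O(2.8431^h)$ for $d=2$, $O(6.107^h)$ for $d=3$, and $O((d^2-d/3+2/3)^h)$ for larger $d$. Between the two results lies a range of heights for every $d$; see Table~\ref{tab}.

Later work weakened the hypothesis. Following \cite{AHVW,AB}, Chen, Goldwasser, Lyu, Rothblum and Rubinstein \cite{CGLRR} reduced from the satisfiability of branching programs, and Gibney, Hoppenworth and Thankachan \cite{GHT} from the satisfiability of formulas. We know of no work that narrows the gap in height.

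The choice of hypothesis now matters, because refutations of SETH were announced in October 2026 \cite{OpenAI,Claude}. We use the following three hypotheses, each stated for every $\eps>0$ and for randomized algorithms.
\begin{itemize}
\item \emph{OV hypothesis.} Given two lists of $N$ vectors in $\{0,1\}^D$, one cannot decide in $N^{2-\eps}D^{O(1)}$ time whether a vector of the first list is orthogonal to a vector of the second.
\item \emph{Formula hypothesis.} Satisfiability of De Morgan formulas with $k$ variables and size $s\ge k$ cannot be decided in $2^{(1-\eps)k}s^{O(1)}$ time.
\item \emph{Branching program hypothesis.} The same holds for nondeterministic branching programs.
\end{itemize}
The second implies the third. The new algorithms concern CNFs of bounded width and are not known to refute any of the three: both OV and the case of CNFs of unbounded width are reported to remain open \cite{Chukhin,MIT}.

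\paragraph{Main results.}
Throughout, $d\ge2$ is a constant and
\[
\lambda=\left\lfloor\frac{(d+1)^2}{4}\right\rfloor,\qquad c_d=\frac{2\log d}{\log\lambda}.
\]
Thus $2\log_\lambda n=c_d\log_d n$. We have $c_2=2$, $c_d<2$ for all $d\ge3$, and $c_d\to1$ as $d$ grows. Our first result brings the main theorem of \cite{ABHVZ} down to this height.

\begin{theorem}\label{thm:lb}
Let $d\ge2$ and $0<\eps<1$. Suppose that Subtree Isomorphism on trees with at most $n$ nodes, degree at most $d$ and height at most $2\log_\lambda n$ can be solved in $O(n^{2-\eps})$ time. Then OV can be solved in $N^{2-\eps}D^{O(1)}$ time, and formula satisfiability in $2^{(1-\eps/2)k}s^{O(1)}$ time.
\end{theorem}

Our second result is unconditional, and shows that this height is the right one.

\begin{theorem}\label{thm:ub}
Let $d\ge2$ and $\eta=(2d)^{-27}$. There is a Las Vegas algorithm that solves Subtree Isomorphism on trees with $m$ and $n$ nodes, degree at most $d$ and height at most $h$ in expected time
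\[
O\big(m+n+(mn)^{1-\eta}\lambda^{\eta h}\big).
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume the OV hypothesis or the formula hypothesis. For constants $d\ge2$ and $c\ge1$, Subtree Isomorphism on trees with at most $n$ nodes, degree at most $d$ and height at most $c\log_d n$ has a truly subquadratic randomized algorithm if and only if $c<c_d$.
\end{corollary}

Indeed, at this height $\lambda^h\le n^{2c/c_d}$, so for $c<c_d$ Theorem~\ref{thm:ub} gives time $O(n^{2-2\eta(1-c/c_d)})$, and for $c\ge c_d$ Theorem~\ref{thm:lb} applies. Using Theorem~\ref{thm:lb} on trees with $n^{c/c_d}$ nodes also shows that the exponent is at least $2c/c_d$ when $c<c_d$. So, under either hypothesis, the optimal exponent below the threshold is $2-\Theta_d(c_d-c)$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c}
$d$ & $\lambda$ & subquadratic below \cite{ABHVZ} & hard from \cite{ABHVZ} & threshold $c_d$ (this paper)\\ \hline
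2 & 2 & 1.326 & 2 & 2\\
3 & 4 & 1.214 & 2 & 1.584\\
4 & 6 & 1.015 & 2 & 1.547\\
10 & 30 & 1.005 & 2 & 1.353
\end{tabular}
\caption{Heights in units of $\log_d n$, truncated to three decimals.}\label{tab}
\end{table}

We have not optimized $\eta$, and on nearly complete trees of degree $d\ge3$ the exponents of \cite{ABHVZ} remain better than that of Theorem~\ref{thm:ub}. For binary trees we obtain a much larger saving. The notation $\tilde O$ hides polylogarithmic factors.

\begin{theorem}\label{thm:bin}
Let $\alpha=\log_2\frac{17+\sqrt{33}}{16}\approx0.50745$. There is a Las Vegas algorithm that solves Subtree Isomorphism on binary trees with $m$ and $n$ nodes and height at most $h$ in expected time $\tilde O(m+n+(mn)^\alpha2^{(1-\alpha)h})$. In particular, for $m\le n$ and $h\le c\log_2 n$ with a constant $1\le c<2$, the time is $O(n^{2-0.492(2-c)})$.
\end{theorem}

Since $mn=O(4^h)$, this bound is always $\tilde O(2.8431^h)$. At height $1.3267\log_2 n$, where the bound of \cite{ABHVZ} becomes quadratic, it is $O(n^{1.669})$.

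\paragraph{Techniques and other results.}
Comparing two nodes amounts to finding a perfect matching in the $d\times d$ matrix that records which children's subtrees contain which. By the Frobenius--K\"onig theorem, there is no perfect matching exactly when the matrix has an all-zero $a\times b$ block with $a+b=d+1$. The largest such block has $\lambda$ entries.

Our reduction places a block of this size at every level, so that each level multiplies the number of candidate pairs by $\lambda$. The reduction of \cite{ABHVZ} branches in one tree at a time, and gains a factor of $d$ per level.

Our algorithms rest on a converse. Weigh each entry of the matrix by the product of the sizes of its two subtrees. If the weight is not concentrated on one such block, then reading the entries in random order skips a constant fraction of it in expectation. If it is concentrated on a block, then that level shrinks the product of the sizes by a factor of at most about $\lambda$, and a tree below the threshold is too short to do this at every level. A potential that involves both size and height makes this precise.

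The selection gadget of our reduction also settles the case of unbounded degree.

\begin{theorem}\label{thm:flat}
Let $0<\eps<1$, and consider Subtree Isomorphism with no bound on the degree. Height $2$ takes linear time. An $O(n^{2-\eps})$ time algorithm for height $3$ solves OV in $N^{2-\eps}D^{O(1)}$ time. An $O(n^{2-\eps})$ time algorithm for height $4$ decides satisfiability of nondeterministic branching programs in $2^{(1-\eps/2)k}s^{O(1)}$ time.
\end{theorem}

The last statement covers programs of size $2^{o(k)}$. For bounded degree, the hypothesis in \cite{CGLRR} concerns size $2^{k^{o(1)}}$, and \cite{GHT} together with Savitch's theorem reaches size $2^{o(\sqrt k)}$.

\paragraph{Other related work.}
Randomized short-circuit evaluation of formulas goes back to Snir \cite{Snir} and to Saks and Wigderson \cite{SW}. It was brought to Subtree Isomorphism in \cite{ABHVZ}, along with separate accounting for positive and negative answers. The rule for ordering two unequal tests in Section~\ref{sec:bin} is the balancing rule of \cite{SW}. What we add is the joint analysis of size and height, and the strategy of Section~\ref{sec:any}. Tree gadgets for formulas appear in \cite{CGLRR,GHT}, and we include a short version in order to control its height. Bipartite matching was first encoded in Subtree Isomorphism in work on parallel algorithms \cite{GKMS}.

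\section{Lower Bounds}

We reduce from \emph{pair problems}: given a function $F(x,y)$ and lists $A,B$ of $N$ assignments each, decide whether $F(x,y)=1$ for some $x\in A$ and $y\in B$. OV is the case $F=\bigwedge_i(\neg x_i\vee\neg y_i)$. Satisfiability on $k$ variables is the case in which $A$ and $B$ list all assignments to the two halves of the variables, so that $N=O(2^{k/2})$ \cite{Williams}.

We write $[T_1,\dots,T_r]$ for the tree whose root has the subtrees $T_1,\dots,T_r$ as its children. The following pigeonhole argument is taken from the warm-up reduction of \cite{ABHVZ}, where it is used once, at a root of large degree.

\begin{lemma}\label{lem:sel}
Let $a,b\ge1$, and suppose that $H_i\subseteq U$ for all $i\le a$. Then
\[
[H_1,\dots,H_a]\subseteq[G_1,\dots,G_b,\underbrace{U,\dots,U}_{a-1}]
\]
if and only if $H_i\subseteq G_j$ for some $i$ and $j$.
\end{lemma}
\begin{proof}
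If $H_i\subseteq G_j$, send the remaining $a-1$ subtrees to the copies of $U$. Conversely, an embedding sends the $a$ subtrees into distinct subtrees, and only $a-1$ of these are copies of $U$.
\end{proof}

\subsection{Hardness at Constant Height}

We begin with unbounded degrees, where one application of Lemma~\ref{lem:sel} suffices. For $f\in\{0,1,2\}^D$, let $V(f)$ be the tree of height $2$ whose root has $D$ children, the $i$th of which has $3i+f_i$ leaves as children. It has $O(D^2)$ nodes.

\begin{lemma}\label{lem:vec}
$V(f)\subseteq V(g)$ if and only if $f_i\le g_i$ for all $i$.
\end{lemma}
\begin{proof}
An embedding is given by a permutation $\pi$ with $3i+f_i\le3\pi(i)+g_{\pi(i)}$ for all $i$. This forces $\pi(i)\ge i$ for all $i$, so $\pi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
At height $2$, sort the children of each root by decreasing number of children, using counting sort. Then $H\subseteq G$ exactly when the sequence of $G$ is at least as long as that of $H$ and dominates it term by term.

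For OV, take $H_x=V(x)$, $G_y=V(\mathbf 1-y)$ and $U=V(\mathbf 1)$. By Lemma~\ref{lem:vec}, $H_x\subseteq G_y$ exactly when $x$ and $y$ are orthogonal. Lemma~\ref{lem:sel} with $a=b=N$ gives an instance of height $3$ and size $O(ND^2)$.

A nondeterministic branching program is an acyclic digraph with a source and a sink, whose edges are labelled by literals or by the constant $1$. It accepts if some path from the source to the sink has only true labels. Its size $s$ counts nodes and edges. By subdividing edges we may assume that none are parallel.

We use the classical reduction from reachability to matching. Take a row for every node other than the sink, and a column for every node other than the source. Call $(u,v)$ \emph{allowed} if $u=v$ or if $u\to v$ is an edge with a true label. An accepting path, together with the pairs $(u,u)$ for the nodes off the path, is a perfect matching of allowed pairs. Conversely, start at the source and follow such a matching. No node reached is matched to itself, since its column is absent or already used. By acyclicity the walk ends at the sink, so the program accepts.

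Split the variables into $x$ and $y$. The condition that $(u,v)$ is allowed has the form $a_{uv}(x)\wedge b_{uv}(y)$, where each factor is a literal or a constant. Define vectors whose coordinates are the row--column pairs:
\[
f^u[u',v']=\begin{cases}2-a_{uv'}(x)&\text{if }u'=u,\\0&\text{otherwise,}\end{cases}
\qquad
g^v[u',v']=\begin{cases}b_{u'v}(y)&\text{if }v'=v,\\2&\text{otherwise.}\end{cases}
\]
The inequality $f^u\le g^v$ can fail only in coordinate $(u,v)$, and it holds there exactly when $(u,v)$ is allowed. Let the root of $H_x$ have the subtrees $V(f^u)$, one per row, and let the root of $G_y$ have the subtrees $V(g^v)$, one per column. Then $H_x\subseteq G_y$ exactly when the program accepts $(x,y)$. The tree $U$ whose root has one copy of $V(2,\dots,2)$ per row contains every $H_x$. Lemma~\ref{lem:sel} now gives an instance of height $4$ and size $O(2^{k/2}s^5)$.
\end{proof}

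\subsection{Hardness for Constant Degree}

\paragraph{Formula gadgets.}
For nonempty trees $T_1,T_2$, let $\bullet$ denote a single node and put
\[
\langle T_1,T_2\rangle=\big[\,[\bullet,[T_1]],\ [T_2]\,\big].
\]
This adds at most $3$ to the larger height, and
\begin{equation}\label{eq:pair}
\langle T_1,T_2\rangle\subseteq\langle T_1',T_2'\rangle\iff T_1\subseteq T_1'\text{ and }T_2\subseteq T_2'.
\end{equation}
The implication from right to left is clear. For the other, the first child of the root has two children and the second has one, so an embedding cannot exchange them. Below the first child, $[T_1]$ cannot be sent to the leaf, so it is sent to $[T_1']$.

\begin{lemma}\label{lem:form}
Let $F(x,y)$ be a De Morgan formula of depth at most $t$. In $2^{O(t)}$ time one can build a binary tree $H_x$ from $F$ and $x$, and a binary tree $G_y$ from $F$ and $y$, both of height at most $4t+1$, such that $H_x\subseteq G_y$ if and only if $F(x,y)=1$.
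\end{lemma}
\begin{proof}
We use induction on $t$. For a constant or a literal of $x$, let $G_y=\bullet$, and let $H_x$ be $\bullet$ if it is true and $[\bullet]$ otherwise. For a literal of $y$, let $H_x=[\bullet]$, and let $G_y$ be $[\bullet]$ if it is true and $\bullet$ otherwise.

Now let $H^i,G^i$ be the trees for the two subformulas $F_1,F_2$. For $F_1\wedge F_2$, take $\langle H^1,H^2\rangle$ and $\langle G^1,G^2\rangle$. For $F_1\vee F_2$, take
\[
\big[\langle H^1,H^2\rangle\big]\quad\text{and}\quad\big[\langle G^1,U\rangle,\langle U,G^2\rangle\big],
\]
where $U$ is the complete binary tree of height $4t-3$, which contains $H^1$ and $H^2$. Both cases are correct by~\eqref{eq:pair}, and the height is at most $4+(4t-3)$.
\end{proof}

\paragraph{Combining the gadgets.}
We now apply Lemma~\ref{lem:sel} at every level. The copies of $U$ are needed at all levels, but they turn out to cost only a polylogarithmic factor in size.

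\begin{theorem}\label{thm:red}
The pair problem for a formula of depth $t$ and lists of length $N\ge2$ reduces, in $2^{O(t)}N\log^2N$ time, to Subtree Isomorphism on trees of degree at most $d$, size $2^{O(t)}N\log^2N$ and height at most $2\log_\lambda N+4t+3$.
\end{theorem}
\begin{proof}
Repeat list entries so that $N=\lambda^r$ for an integer $r$. This increases $2\log_\lambda N$ by at most $2$. Let $a=\lfloor(d+1)/2\rfloor$ and $b=\lceil(d+1)/2\rceil$, so that $a+b=d+1$ and $ab=\lambda$. For $i=1,\dots,2r$, let $(a_i,b_i)$ be $(a,b)$ if $i$ is odd and $(b,a)$ if $i$ is even. Put $P_i=a_1\cdots a_i$ and $Q_i=b_1\cdots b_i$. Then $P_i\le Q_i$ for all $i$, and $P_{2r}=Q_{2r}=N$.

For lists $A'$ of length $P_i$ and $B'$ of length $Q_i$ we define trees $H_i(A')$, $G_i(B')$ and $U_i$. For $i=0$, the first two are the gadgets of Lemma~\ref{lem:form}, and $U_0$ is the complete binary tree of height $4t+1$. For $i\ge1$, split $A'$ into $a_i$ equal parts $A^j$ and $B'$ into $b_i$ equal parts $B^j$, and set
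\begin{align*}
H_i(A')&=[H_{i-1}(A^1),\dots,H_{i-1}(A^{a_i})],\\
U_i&=[\underbrace{U_{i-1},\dots,U_{i-1}}_{a_i}],\\
G_i(B')&=[G_{i-1}(B^1),\dots,G_{i-1}(B^{b_i}),\underbrace{U_{i-1},\dots,U_{i-1}}_{a_i-1}].
\end{align*}
By induction, $H_i(A')\subseteq U_i$. By Lemma~\ref{lem:sel} and a second induction, $H_i(A')\subseteq G_i(B')$ if and only if $A'\times B'$ contains a satisfying pair. We output $H_{2r}(A)$ and $G_{2r}(B)$. Their degree is at most $a_i+b_i-1=d$, and their height is at most $2r+4t+1$.

It remains to bound the sizes. Let $u=2^{4t+2}$, which bounds the size of every tree at level $0$. From $|U_i|=1+a_i|U_{i-1}|$ we get $|H_i(A')|\le|U_i|\le P_i(u+i)$. If $g_i$ is the largest size of a tree $G_i(B')$, then $g_i\le b_ig_{i-1}+|U_i|$. Since $P_i\le Q_i$,
\[
\frac{g_i}{Q_i}\le\frac{g_{i-1}}{Q_{i-1}}+u+i.
\]
Hence $g_{2r}\le N(2r+1)(u+2r)$. The trees are built within the same bound, up to a factor $2^{O(t)}$.
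\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Spira's theorem \cite{Spira}, a formula of size $s$ can be converted in polynomial time into an equivalent one of depth $O(\log s)$. Apply Theorem~\ref{thm:red}, and let $n$ be the least integer such that both trees have at most $n$ nodes and height at most $2\log_\lambda n$. Then $n\le N(s\log N)^{O(1)}$, so the assumed algorithm solves the pair problem in $N^{2-\eps}(s\log N)^{O(1)}$ time. For OV we have $s=O(D)$, and we may assume $N\le2^D$ after removing duplicates. For satisfiability we have $N=O(2^{k/2})$ and $k\le s$.
\end{proof}

Nothing depends on $n$ being only an upper bound on the size. By~\eqref{eq:pair}, replacing $H,G$ by $\langle H,P\rangle,\langle G,P\rangle$ preserves the answer. If $P$ is a balanced $d$-ary tree with $Cn$ nodes, for a large constant $C$, then the height bound holds in terms of the actual size of either tree.

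\section{Algorithms}

We follow the Edmonds--Matula recursion. If $H$ is a single node, the answer is yes. Otherwise, if $G$ is a single node, it is no. In the remaining case, let $H_1,\dots,H_d$ and $G_1,\dots,G_d$ be the subtrees at the children of the roots, padded with empty trees. The empty tree is contained in every tree and contains only itself. Let $X_{ij}=1$ if $H_i\subseteq G_j$, and $X_{ij}=0$ otherwise. Then $H\subseteq G$ if and only if $X$ has a perfect matching, that is, $d$ ones in distinct rows and columns. An entry that involves an empty tree is known at once. Any other entry is computed by a recursive call, but only when it is needed.

The order in which entries are read will depend on the relative sizes
\[
p_i=\frac{|H_i|}{|H|-1},\qquad q_j=\frac{|G_j|}{|G|-1},\qquad \sum_ip_i=\sum_jq_j=1.
\]
All subtree sizes are computed beforehand in linear time.

Fix constants $\frac12\le\alpha\le1$, $0<\theta\le1$ and $\Lambda\ge1$, and let $w_{ij}=(p_iq_j)^\alpha$. A \emph{strategy} is a randomized procedure that is given probability vectors $p,q$, reads entries of $X$, and always decides correctly whether $X$ has a perfect matching. It pays $w_{ij}$ for reading a zero at $(i,j)$, and $\theta w_{ij}$ for reading a one. We call it \emph{$\Lambda$-bounded} if, for all $p,q,X$, its expected cost is at most $\theta\Lambda$ when $X$ has a perfect matching, and at most $\Lambda$ otherwise.

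\begin{lemma}\label{lem:rec}
With a $\Lambda$-bounded strategy, the recursion makes at most $\theta^{-1}(mn)^\alpha\Lambda^h$ calls in expectation, where $m=|H|$, $n=|G|$ and $G$ has height at most $h$.
\end{lemma}
\begin{proof}
Let $\chi=1$ if $H\subseteq G$, and $\chi=0$ otherwise. We prove the bound $\theta^{\chi-1}(mn)^\alpha\Lambda^h$ by induction on $h$. If $m=1$ or $n=1$, there is one call and the bound is at least $1$.

Let $m,n\ge2$. By induction, evaluating $X_{ij}$ takes at most
\[
\theta^{X_{ij}-1}(|H_i||G_j|)^\alpha\Lambda^{h-1}
=\theta^{-1}\Lambda^{h-1}\big((m-1)(n-1)\big)^\alpha\cdot\theta^{X_{ij}}w_{ij}
\]
calls in expectation. Recursive answers are always correct, so whether $X_{ij}$ is read is independent of the coins used in evaluating it. The expected number of calls is therefore at most
\[
1+\theta^{\chi-1}\Lambda^h\big((m-1)(n-1)\big)^\alpha.
\]
Now $\theta^{\chi-1}\Lambda^h\ge1$, and
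\[
(mn)^\alpha-\big((m-1)(n-1)\big)^\alpha\ge\sqrt{mn}-\sqrt{(m-1)(n-1)}\ge1.
\]
The first inequality holds because $z^\alpha-\sqrt z$ is nondecreasing for $z\ge1$, and the second is Cauchy--Schwarz. This completes the induction.
\end{proof}

\subsection{A Faster Algorithm for Binary Trees}\label{sec:bin}

Let $\theta=(1+\sqrt{33})/8$, so that $4\theta^2=\theta+2$. The constant $\alpha$ of Theorem~\ref{thm:bin} satisfies $2^\alpha=1+\theta/2=2\theta^2$. Put
\[
\Lambda=2^{1-\alpha}=\theta^{-2},\qquad \rho=1/\alpha\in(1,2),\qquad \|u,v\|=(u^\rho+v^\rho)^{1/\rho}.
\]
The analysis rests on one inequality.

\begin{lemma}\label{lem:ineq}
For $u\ge v\ge0$ with $u>0$,
\[
\varphi(u,v):=\frac{u^2+v^2+\theta uv}{u+v}\le\|u,v\|.
\]
\end{lemma}
\begin{proof}
By homogeneity, let $u=1+\sqrt z$ and $v=1-\sqrt z$ with $z\in[0,1]$. Then $\varphi(u,v)=2^\alpha(1+\kappa z)$, where $\kappa=(2-\theta)/(2+\theta)$. Raising to the power $\rho$, we must show that $\Delta(z)=f(z)-(1+\kappa z)^\rho$ is nonnegative, where
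\[
f(z)=\frac{(1+\sqrt z)^\rho+(1-\sqrt z)^\rho}{2}=\sum_{j\ge0}\binom{\rho}{2j}z^j.
\]
Clearly $\Delta(0)=0$. Since $1+\kappa=2^{1-\alpha}$, we have $(1+\kappa)^\rho=2^{\rho-1}$, and so $\Delta(1)=0$. The left derivative at $1$ is
\[
\Delta'(1)=\rho2^{\rho-1}\Big(\frac14-\frac{\kappa}{1+\kappa}\Big)=\rho2^{\rho-1}\,\frac{\theta-1}{4}<0.
\]
As $1<\rho<2$, all coefficients $\binom{\rho}{2j}$ are positive, so $f''$ increases on $[0,1)$. The second derivative of $(1+\kappa z)^\rho$ decreases. Hence $\Delta''$ increases, and for some $z_0\in[0,1]$ the function $\Delta$ is concave on $[0,z_0]$ and convex on $[z_0,1]$. On the convex part $\Delta'\le\Delta'(1)<0$, so $\Delta\ge\Delta(1)=0$ there. On the concave part $\Delta\ge0$ because this holds at both endpoints.
\end{proof}

Consider two \emph{tests} with weights $u,v\ge0$. Each has a fixed but unknown outcome. Its expected cost is at most its weight if it succeeds, and at most $\theta$ times its weight if it fails. We run the tests one after the other and stop at the first success.

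\begin{lemma}\label{lem:two}
There is a random order, depending only on $u$ and $v$, whose expected cost is at most $\|u,v\|$ if some test succeeds, and at most $\|u,v\|/\theta$ if both fail.
\end{lemma}
\begin{proof}
Assume $u\ge v$ and $u>0$, since the case $u=v=0$ is trivial. Start with the test of weight $u$ with probability $r=\min\{1,r^*\}$, where
\[
r^*=\frac{u-v+\theta v}{\theta(u+v)}.
\]
This value satisfies $u+(1-r^*)\theta v=v+r^*\theta u=\varphi(u,v)$.

If only the test of weight $u$ succeeds, the cost is at most $u+(1-r)\theta v$, which equals $\varphi(u,v)$ or $u$. If only the other succeeds, it is at most $v+r\theta u\le\varphi(u,v)$. If both succeed, it is at most $u$. By Lemma~\ref{lem:ineq}, all these are at most $\|u,v\|$. If both fail, the cost is at most $\theta(u+v)\le\theta2^{1-\alpha}\|u,v\|=\|u,v\|/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
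A $2\times2$ matrix has a perfect matching exactly when one of its two diagonals consists of ones. We use Lemma~\ref{lem:two} twice. Put
\[
W_1=\|w_{11},w_{22}\|=(p_1q_1+p_2q_2)^\alpha,\qquad W_2=\|w_{12},w_{21}\|=(p_1q_2+p_2q_1)^\alpha,
\]
and note that $\|W_1,W_2\|=1$.

To check diagonal $i$, treat its two entries as tests that succeed when the entry is zero. The expected cost is at most $W_i$ if the diagonal contains a zero, and at most $W_i/\theta$ otherwise. Checking diagonal $i$ is thus itself a test of weight $W_i/\theta$, which succeeds when the diagonal consists of ones. Applying the lemma to these two tests gives expected cost at most $1/\theta=\theta\Lambda$ if there is a perfect matching, and at most $1/\theta^2=\Lambda$ otherwise. So the strategy is $\Lambda$-bounded, and Lemma~\ref{lem:rec} gives $O((mn)^\alpha2^{(1-\alpha)h})$ expected calls.

Finally, each call uses at most three biased coins. We compute their probabilities to additive error $\xi=1/(m+n)$, where $m,n$ are the sizes of the original input. This takes polylogarithmic time per call. The strategy never pays more than $4$, so with the rounded probabilities it is $(1+O(\xi))\Lambda$-bounded. As we may assume $h\le n$, the bound changes by a factor of $(1+O(\xi))^h=O(1)$.
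\end{proof}

\subsection{An Algorithm for Any Constant Degree}\label{sec:any}

In this subsection we use the constants
\[
\beta=\frac1{2d^2},\qquad\sigma=(2d)^{-4},\qquad\tau=(2d)^{-24},\qquad\eta=\frac{\beta\tau}{4d}=(2d)^{-27},
\]
and we set $\theta=1-\beta$, $\alpha=1-\eta$ and $\Lambda=\lambda^\eta$.

\begin{lemma}\label{lem:strat}
There is a $\Lambda$-bounded strategy that takes constant expected time apart from reading entries.
\end{lemma}

We prepare the proof with some notation and two estimates. A \emph{line} is a row or a column. Row $i$ has \emph{mass} $p_i$, and column $j$ has mass $q_j$. A line is \emph{large} if its mass is at least $\sigma$, and \emph{small} if its mass is below $\tau$. A \emph{block} is a set of entries $S\times T$ with $|S|+|T|=d+1$. It has at most $\lambda$ entries and meets every permutation of the matrix. By the Frobenius--K\"onig theorem, $X$ has either a perfect matching or an all-zero block, and not both. Our strategy stops as soon as the entries it has read contain one of the two.

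For a set $E$ of entries, let $\bar E$ be its complement and $w(E)=\sum_{(i,j)\in E}w_{ij}$. Let $W$ be the sum of all $w_{ij}$. Since $\sum_{i,j}p_iq_j=1$ and $\frac12\le\alpha\le1$, concavity gives
\begin{equation}\label{eq:w}
w(E)\le|E|^\eta,\qquad\text{and also}\qquad p_iq_j\le w_{ij}\le\sqrt{p_iq_j}.
\end{equation}

Suppose that the entries are read in uniformly random order. Let $C$ be a perfect matching or an all-zero block of $X$. An entry outside $C$ is skipped whenever it comes after all of $C$. This has probability $1/(|C|+1)\ge1/d^2=2\beta$, because $|C|\le\lambda\le d^2-1$. (The same observation is used for matchings in \cite{ABHVZ}.) The expected cost of the random order is therefore at most
\begin{align}
\theta w(M)+(1-2\beta)w(\bar M)&=\theta W-\beta w(\bar M)&&\text{if $M$ is a perfect matching,}\label{eq:yes}\\
w(Z)+(1-2\beta)w(\bar Z)&=W-2\beta w(\bar Z)&&\text{if $Z$ is an all-zero block.}\label{eq:no}
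\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:strat}]
We distinguish three cases, which depend only on $p$ and $q$. If neither of the first two holds, then at least $d+1$ lines are large and at most $d+1$ are not small, so the third holds.

\medskip\noindent\emph{Case 1: at most $d$ lines are large.}
Read the entries in uniformly random order. Suppose that $a$ rows and $b$ columns are large. By Cauchy--Schwarz, $\sum_i\sqrt{p_i}\le\sqrt a+d\sqrt\sigma=\sqrt a+\frac1{4d}$, and likewise for the columns. As $a+b\le d$,
\[
\sum_{i,j}\sqrt{p_iq_j}\le\frac d2+\frac{\sqrt{2d}}{4d}+\frac1{16d^2}\le\frac d2+\frac13\le\frac{\sqrt{d(d+2)}}2\le\sqrt\lambda.
\]
H\"older's inequality now gives
\[
W\le\Big(\sum_{i,j}p_iq_j\Big)^{1-2\eta}\Big(\sum_{i,j}\sqrt{p_iq_j}\Big)^{2\eta}\le\lambda^\eta=\Lambda,
\]
and the required bounds follow from~\eqref{eq:yes} and~\eqref{eq:no}.

\medskip\noindent\emph{Case 2: at least $d+2$ lines are not small.}
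Again use a uniformly random order. By~\eqref{eq:w},
\[
W\le d^{2\eta}\le e^{2d\eta}=e^{\beta\tau/2}\le1+\beta\tau.
\]
Suppose that $M$ is a perfect matching. At least two columns are not small, so
\[
\sum_{(i,j)\in M}p_iq_j\le\max_jq_j\le1-\tau.
\]
Hence $w(\bar M)\ge\tau$, and~\eqref{eq:yes} is at most $\theta(1+\beta\tau)-\beta\tau\le\theta\le\theta\Lambda$.

Suppose instead that $Z$ is an all-zero block. It is formed by only $d+1$ lines, so some line of mass at least $\tau$ is disjoint from it. The products $p_iq_j$ along a line sum to its mass. Hence $w(\bar Z)\ge\tau$, and~\eqref{eq:no} is at most $1\le\Lambda$.

\medskip\noindent\emph{Case 3: exactly $d+1$ lines are large, and all others are small.}
The large rows and columns form a block $K$. By~\eqref{eq:w},
\begin{equation}\label{eq:K}
w(K)\le\Lambda,\qquad w_{ij}\ge\sigma^2\ \text{ for }(i,j)\in K,\qquad w(\bar K)\le d^2\sqrt\tau\le\beta\sigma^2.
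\end{equation}
Read the entries of $K$ in uniformly random order. Immediately after finding the first one in $K$, read all of $\bar K$, and then resume reading $K$. If $K$ contains no one, it is an all-zero block and the strategy stops without leaving it.

Suppose that there is no perfect matching. If the strategy stays inside $K$, it pays at most $w(K)$. If it leaves $K$, it has read a one in $K$, for which it paid at least $\beta\sigma^2$ less than the full weight. By~\eqref{eq:K}, this covers the cost of $\bar K$. Either way the cost is at most $w(K)\le\Lambda$.

Suppose that $M$ is a perfect matching. It meets $K$. So once all of $M\cap K$ has been read, the strategy reads $\bar K$ if it has not done so already, and it then knows all of $M$. An entry of $K\setminus M$ that comes after all of $M\cap K$ in the random order is therefore skipped. This has probability at least $1/(d+1)\ge2\beta$. The expected cost is at most
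\[
\theta w(K\cap M)+(1-2\beta)w(K\setminus M)+w(\bar K)=\theta w(K)-\beta w(K\setminus M)+w(\bar K).
\]
Since $d+1\ge3$, the block $K$ has two entries in a common line, so $K\setminus M$ is nonempty. By~\eqref{eq:K}, $\beta w(K\setminus M)\ge\beta\sigma^2\ge w(\bar K)$, and the expected cost is at most $\theta w(K)\le\theta\Lambda$.

\medskip
The strategy never computes the numbers $w_{ij}$. It compares $2d$ ratios of subtree sizes with $\sigma$ and $\tau$, draws a permutation of at most $d^2$ entries, and examines a matrix of constant size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Run the recursion with the strategy of Lemma~\ref{lem:strat}. By Lemma~\ref{lem:rec}, it makes $O((mn)^{1-\eta}\lambda^{\eta h})$ calls in expectation, each of constant expected time. Computing the subtree sizes takes $O(m+n)$ time.
\end{proof}

\paragraph{Embedding below the root.}
Corollary~\ref{cor} remains true if the root of $H$ may be sent to any node of $G$. For the algorithm, run the recursion on $H$ and the subtree $G_v$ of every node $v$. There are at most $d^j\le\lambda^j$ nodes at depth $j$. Their subtrees are disjoint and have height at most $h-j$, so by concavity
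\[
\sum_{v\text{ at depth }j}(m|G_v|)^{1-\eta}\lambda^{\eta(h-j)}\le(mn)^{1-\eta}\lambda^{\eta h}.
\]
The running time thus grows by a factor of at most $h+1$. For the lower bound, pass to $\langle H,P\rangle$ and $\langle G,P\rangle$, where $P$ is a path whose height exceeds that of both trees by one. The new trees have equal height, which forces the root to be sent to the root.

\end{document}
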